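\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\Ex}{{\rm E}}
\newcommand{\Pb}{{\rm P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Selection of invariant measures by noises]{Selection of invariant measures and concentration on repellers under vanishing multiplicative noises}
\author{Claude}
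\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible zero-noise limits of stationary measures of Fokker-Planck equations with a given $C^1$ drift. For an arbitrary flow on a domain of $\R^n$, we show that they are exactly the invariant probability measures. If the system has a Lyapunov function, then each invariant measure is stochastically stable with respect to some family of smooth, non-degenerate multiplicative noises. The diffusion matrices tend to zero in $C^1$ and stay bounded in $C^2$, and convergence in $C^2$ is impossible in general. For the smaller class of normal null families, we show that limit measures avoid the boundary of every repeller and of every basin of attraction. We also decide, for $C^1$ drifts, the conjecture of Huang, Ji, Liu and Yi that a repeller can carry such a limit measure only if it contains an attractor. It is true in dimensions one and two and false in all higher dimensions. In dimension three it becomes true for $C^2$ drifts.
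\end{abstract}

\maketitle

\section{Introduction}

A system of ordinary differential equations usually has many invariant measures. Since physical systems are never free of noise, a classical way to single out the relevant ones is to add a white noise, let its intensity go to zero, and keep the limits of the stationary measures. It is then important to know how much the outcome depends on the noise.

For a fixed non-degenerate noise multiplied by a small parameter, large deviation theory locates the limits on stable sets, under structural assumptions on the recurrent dynamics (\cite{FW,Ki}; see \cite{DGL,XCJ} for Euclidean spaces). The selection of measures by noise has been studied for gradient systems in \cite{HJLYg}, for a three-dimensional model in \cite{MP}, and for invariant measures with positive densities in \cite{QSY}. For maps, suitable Markov perturbations can localize on any periodic orbit (\cite{BK}). A theory for general drifts and general families of multiplicative noises was developed by Huang, Ji, Liu and Yi \cite{HJLY} and made quantitative by Ji, Shen and Yi \cite{JSY}.

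We work in the framework of \cite{HJLY}. Let $\cU\subset\R^n$ be a connected open set, let $V\in C^1(\cU,\R^n)$, and let $\varphi^t$ be the local flow of
\begin{equation}\label{ode}
\dot x=V(x),\qquad x\in\cU.
\end{equation}
The It\^o equation $\rmd x=V(x)\rmd t+G(x)\rmd W$ has the {\em diffusion matrix} $A=(a^{ij})=GG^\top/2$ and the generator
\[
\cL_A=a^{ij}\partial^2_{ij}+V^i\partial_i .
\]
Here $G$ has rank $n$ everywhere and entries in $W^{1,2p}_{loc}(\cU)$ for a fixed $p>n$. Let $M(\cU)$ be the space of Borel probability measures on $\cU$ with the weak$^*$-topology. We call $\mu\in M(\cU)$ a {\em stationary measure} of $\cL_A$ if $\int\cL_Af\,\rmd\mu=0$ for all $f\in C_0^\infty(\cU)$.

A net $\cA=\{A_\alpha\}$ of diffusion matrices is a {\em null family} if $A_\alpha\to0$ in $W^{1,p}_{loc}(\cU)$, and a {\em bounded null family} if $A_\alpha\to0$ uniformly on $\cU$. A bounded null family is {\em normal} if
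\begin{equation}\label{normal}
\sup_\alpha\frac{\sup_{x\in D}|A_\alpha(x)|}{\inf_{x\in D}\lambda_{\min}(A_\alpha(x))}<\infty
\qquad\text{for every compact }D\subset\cU,
\end{equation}
where $\lambda_{\min}$ is the smallest eigenvalue. A family is {\em invariant} if none of its diffusions leaves $\cU$. An {\em $\cA$-limit measure} is a limit in $M(\cU)$ of stationary measures along a sequence in $\cA$ tending to $0$. Given an invariant family whose members have stationary measures, an invariant measure $\mu$ of \eqref{ode} is {\em $\cA$-stable} if the stationary measures converge to $\mu$. A compact invariant set is {\em $\cA$-stable} if the stationary mass of each of its neighborhoods tends to $1$.

It is proved in \cite[Theorems A, B]{HJLY} that limit measures are invariant under $\varphi^t$ when $\varphi^t$ is a flow, or when there is a uniform Lyapunov function. If \eqref{ode} has a Lyapunov function with bounded second derivatives, then \cite[Theorem C]{HJLY} gives three further conclusions. A strong local attractor is stabilized by some normal null family. A strong local repeller is de-stabilized by some normal null family. A strongly repelling equilibrium is de-stabilized by every normal null family. This leaves open which other sets and measures can be stabilized, and which other sets are excluded by normality.

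Our first result shows that invariance is the only restriction on a limit measure.

\medskip
\noindent{\bf Theorem A.} {\em
\begin{itemize}
\item[{\rm a)}] {\rm (Characterization of limit measures)} Let $\varphi^t$ be a flow on $\cU$. A measure $\mu\in M(\cU)$ is an $\cA$-limit measure for some null family $\cA$ if and only if it is invariant under $\varphi^t$. In that case $\cA=\{A_l\}$ can be chosen as a sequence which, on compact subsets of $\cU$, tends to $0$ in $C^1$ and is bounded in $C^2$.
\item[{\rm b)}] {\rm (Noise stabilization of all invariant measures)} Let \eqref{ode} admit a $C^2$ Lyapunov function in $\cU$, and let $\mu\in M(\cU)$ be any invariant measure. There is an invariant family $\cA=\{A_l\}$, tending to $0$ in $C^1_b(\cU)$ and bounded in $C_b^2(\cU)$, such that each $\cL_{A_l}$ has exactly one stationary measure and $\mu$ is $\cA$-stable.
\end{itemize}
In both parts the $A_l$ are $C^\infty$ and positive definite, and $|A_l(x)|\le C\lambda_{\min}(A_l(x))$ for all $l$ and $x$, where $C$ depends only on $n$.}
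\medskip

No ergodicity, hyperbolicity or shadowing is assumed, and in a) the support of $\mu$ need not be compact. In the setting of b), every non-empty compact invariant set can be stabilized, because it carries an invariant measure. These families cannot be normal in general, by \cite[Theorem C c)]{HJLY}, but they satisfy the pointwise form of \eqref{normal}. It was observed in \cite{CDJZ} that any invariant measure is obtained if the noise is allowed to vanish on a ball containing the global attractor, since the measure is then itself stationary. The point of Theorem A is that the noise is non-degenerate and the drift is left unchanged.

By interpolation, the families of Theorem A tend to $0$ locally in $C^{1,\theta}$ for every $\theta<1$. This is the end of the possible range.

\medskip
\noindent{\bf Theorem B.} (Optimality of the topology) {\em Let $x_0$ be an equilibrium at which all eigenvalues of $DV$ have positive real parts. If a null family $\{A_l\}$ tends to $0$ in $C^2$ near $x_0$, then each of its limit measures vanishes near $x_0$.}
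\medskip

We turn to normal families. At the beginning of \cite[Section 4]{HJLY}, the authors conjecture that a limit measure can concentrate on a strong local repeller only if the repeller contains a local attractor. For arbitrary null families this fails by Theorem A. For normal families, which are the ones that suggested the conjecture, the answer depends on the dimension. We fix a point $x_*\in\cU$ and measure the intensity of $A_l$ by $\epsilon_l=|A_l(x_*)|$.

\medskip
\noindent{\bf Theorem C.} {\em In {\rm a)} and {\rm b)}, let $\cA$ be any normal null family.
\begin{itemize}
\item[{\rm a)}] {\rm (Noise instability of boundaries)} Let $D\subset\cU$ be either the boundary of a local repeller, or a compact subset of $\overline{\cB}\setminus\cJ_0$, where $\cJ_0$ is a local attractor with basin $\cB$. Let $A_l\in\cA$ tend to $0$, and let $\mu_l$ be stationary measures of $\cL_{A_l}$. Then there are a neighborhood $\Omega$ of $D$ and $c>0$ such that $\mu_l(\Omega)\le\rme^{-c/\epsilon_l}$ for all large $l$.
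\item[{\rm b)}] {\rm (Repellers in low dimensions)} Let $n\le2$, or let $n=3$ and $V\in C^2$. A local repeller which meets the support of an $\cA$-limit measure contains a local attractor.
\item[{\rm c)}] {\rm (A stable repeller without attractors)} For each $n\ge3$ there is a gradient field $V\in C^{n-2}(\R^n,\R^n)$, having a Lyapunov function with bounded second derivatives, and a strong local repeller which contains no local attractor but is stable with respect to the additive noises $\{\epsilon I\}$.
\end{itemize}}
\medskip

By a), every normal null family de-stabilizes every local repeller with empty interior, whatever the dynamics on it. This contains the instability assertion of \cite[Theorem C c)]{HJLY}, and it needs no global Lyapunov function. Also, if the basins of finitely many local attractors have a dense union, then these attractors carry all limit measures. In contrast with the large deviation results cited above, $A_l/\epsilon_l$ need not converge or be equicontinuous. We do not decide whether b) holds for $n\ge4$ and drifts smoother than $C^{n-2}$.

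Several ideas in the proofs come from earlier work. The starting point for Theorem A is the classical stabilization of an equilibrium by a linear It\^o noise (see \cite{Kh}). We build a version of this noise which attracts the diffusion to a long, narrowing tube around a generic orbit, with bounds that do not depend on how closely the tube returns to itself. Theorem C a) uses analogues of the estimates of Freidlin and Wentzell \cite{FW}. The Sard-type argument in b) follows Mather \cite{Ma} and Fathi, Figalli and Rifford \cite{FFR}, who compared Aubry sets with chain recurrent sets in dimensions up to three. The example in c) is a variant of Whitney's function \cite{Wh} (compare \cite{Ma2}), arranged to have connected sublevel sets.

Section 2 collects the known facts that we use. Theorems A and B are proved in Section 3, and parts a), b) of Theorem C in Section 4. Section 5 contains the example. Throughout, $\nu(f)$ stands for $\int f\,\rmd\nu$, and $B_r(x)$ is the open ball of radius $r$ about $x$.

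\section{Preliminary}

\subsection{Stationary measures and invariant measures}
For an open set $\cO$, we write $x\to\partial\cO$ when $x$ leaves every compact subset of $\cO$.

\begin{Proposition}\label{stat}
Let $\cO\subset\R^n$ be connected and open. Let $\cL=a^{ij}\partial^2_{ij}+b^i\partial_i$, where $(a^{ij})$ is $C^\infty$ and positive definite and $b$ is $C^1$ on $\cO$.
\begin{itemize}
\item[{\rm a)}] Let $\mathfrak m\ge0$ be a Radon measure with $\mathfrak m(\cL f)=0$ for all $f\in C_0^\infty(\cO)$. Then $\mathfrak m$ either is zero or has a positive continuous density.
\item[{\rm b)}] Suppose that $0\le U\in C^2(\cO)$ satisfies $U\to\infty$ and $\cL U\to-\infty$ as $x\to\partial\cO$. Then the diffusion generated by $\cL$ stays in $\cO$ for all time, $\cL$ has exactly one stationary measure $\nu$, and $\nu$ is invariant and ergodic for the diffusion.
\item[{\rm c)}] In the situation of {\rm b)}, let $0\le f\in C^2(\cO)$ and $\cL f\le f_2-f_1$, where $f_1,f_2\ge0$ are Borel and $f_2$ is bounded. Then $\nu(f_1)\le\nu(f_2)$.
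\end{itemize}
\end{Proposition}

\begin{proof}
Part a) is the regularity theorem of \cite{BKR} combined with the Harnack inequality. For b), see \cite[Chapters 3, 4]{Kh}, \cite[Theorem A]{HJLY1} and \cite{BKRS}. For c), It\^o's formula and localization give $\Ex_x\int_0^Tf_1(X_t)\rmd t\le f(x)+\Ex_x\int_0^Tf_2(X_t)\rmd t$. We divide by $T$, apply the ergodic theorem to $\min\{f_1,j\}$ and $f_2$, and let $j\to\infty$.
\end{proof}

\begin{Proposition}\label{inv}{\rm (\cite[Proposition 3.1]{HJLY})}
If $\varphi^t$ is a flow on $\cU$, then $\mu\in M(\cU)$ is invariant if and only if $\mu(V\cdot\nabla f)=0$ for all $f\in C_0^\infty(\cU)$.
\end{Proposition}

Null families tend to $0$ locally uniformly, by the Sobolev embedding. Hence every limit measure satisfies the identity in Proposition \ref{inv}, whether or not $\varphi^t$ is a flow.

\subsection{Lyapunov functions, attractors and repellers}
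A {\em Lyapunov function} of \eqref{ode} in $\cU$ is a $C^1$ function $U$ such that $0\le U<\sup U\le\infty$, $U\to\sup U$ as $x\to\partial\cU$, and $V\cdot\nabla U$ is bounded above by a negative constant outside a compact set. If one exists, there is a compact global attractor $\cJ$, on which $\varphi^t$ is a flow and which carries all invariant measures (\cite[Section 6]{HJLY}). Replacing $U$ by $-\log(1-U/\sup U)$ if it is bounded, and then squaring, we can arrange that
\begin{equation}\label{lyap}
U\to\infty\quad\text{and}\quad V\cdot\nabla U\to-\infty\qquad\text{as }x\to\partial\cU.
\end{equation}

A {\em local attractor} is a non-empty compact invariant set which attracts all compact subsets of some connected, positively invariant open neighborhood. Its {\em basin} is the open set of points whose forward orbits approach it. A {\em local repeller} is a local attractor of $-V$. Either is {\em strong} if the neighborhood can be chosen pre-compact, with a $C^2$ boundary transverse to $V$.

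\begin{Proposition}\label{wilson}{\rm (\cite{Wi})}
A local attractor {\rm(}resp.\ repeller{\rm)} has an open neighborhood $\cW$ with a proper $C^\infty$ map $U_0:\cW\to[0,1)$ which vanishes exactly on it, such that $V\cdot\nabla U_0<0$ {\rm(}resp.\ $>0${\rm)} wherever $U_0>0$.
\end{Proposition}

\subsection{Ferry's lemma}

\begin{Proposition}\label{ferry}{\rm (\cite{Fe}, \cite[Appendix A]{FFR})}
Let $Z\subset\R^d$, and let $f:Z\to\R$ satisfy $|f(x)-f(y)|\le C|x-y|^s$ on $Z$, where $s\ge d$ and $s>1$. Then $f(Z)$ has Lebesgue measure zero.
\end{Proposition}

\section{Stabilization of invariant measures via multiplicative noises}

We first construct the noise for a globally Lipschitz field on $\R^n$. We then show that its stationary measures are close to convex combinations of prescribed ergodic measures, and finally we adjust the weights.

\subsection{A noise attracting to orbit tubes}
Let $\hat V\in C^1(\R^n,\R^n)$ be bounded by $L>0$ and $L$-Lipschitz, with flow $\psi^t$. Let $z_1,\dots,z_m$ be points, each lying in its own $\alpha$-limit set under $\psi^t$. The closure $K_i$ of the backward orbit of $z_i$ is then invariant. Let $S$ be a closed ball or $\R^n$, and let $r\in(0,1]$ and $\kappa>0$. In this subsection, $c$ and $C$ are positive constants depending only on $n$.

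For $\sigma\in[0,1]^m$ we define two closed subsets of $\R^n\times[0,\infty)$:
\begin{align*}
\Gamma^0&=(S\times\{r\})\cup\{(z_i,\sigma_i):\sigma_i>0\},\\
\Gamma&=\Gamma^0\cup\bigcup_{\sigma_i>0}\{(\psi^{-t}z_i,\sigma_i\rme^{\kappa t}):t>0\}\cup\bigcup_{\sigma_i=0}(K_i\times\{0\}).
\end{align*}
The last coordinate is the width of the tube. The points of $\Gamma^0$ are the ends, in the sense that
\begin{equation}\label{move}
(y,s)\in\Gamma\setminus\Gamma^0\quad\Longrightarrow\quad(\psi^ty,s\rme^{-\kappa t})\in\Gamma\ \text{ for small }t>0.
\end{equation}
Put
\[
\delta(x)=\min_{(y,s)\in\Gamma}(|x-y|+s),\qquad\zeta(x)=\min_{(y,s)\in\Gamma^0}(|x-y|+s).
\]
Both functions are $1$-Lipschitz, and $\delta\le\zeta$. The quantity $\inf_{t\ge0}(|x-\psi^{-t}z_i|+\sigma_i\rme^{\kappa t})$ is concave, non-decreasing and upper semi-continuous in $\sigma_i\ge0$, hence continuous. So $\delta$ is jointly continuous in $(\sigma,x)$.

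Fix $\lambda=100$, $\eta=10^{-3}$, $b=4/\eta$, and define the closed set
\[
\cE=\{x:\zeta(x)^2\le b\,\delta(x)\}\subset\{x:\zeta(x)\le b\}.
\]
Let $q=q(n)\ge5n$ be the integer chosen in Lemma \ref{hess} below. On $\{\delta>0\}$ we regularize $\delta$ by
\begin{gather*}
k(x,y)=|x-y|^2+\lambda^2\delta(y)^2,\qquad w(x)=\int_{\R^n}k(x,y)^{-q}\,\rmd y,\\
\rho=w^{-1/(2q-n)},\qquad g=\log\rho,\qquad Q=\rho^2D^2g.
\end{gather*}
Since $\delta$ is $1$-Lipschitz,
\begin{equation}\label{kk}
\tfrac12\max\{\delta(x),|x-y|\}^2\le k(x,y)\le C\max\{\delta(x),|x-y|\}^2 .
\end{equation}
Differentiating under the integral sign, we see that $\rho$ is $C^\infty$ on $\{\delta>0\}$, that it and its derivatives are jointly continuous in $(\sigma,x)$ there, and that
\begin{equation}\label{reg}
c\delta\le\rho\le C\delta,\qquad|D^jg|\le C\delta^{-j},\quad1\le j\le4.
\end{equation}
For fixed $x$, let $\langle\cdot\rangle$ be the average in $y$ with respect to $k(x,y)^{-q}\rmd y/w(x)$. We call a point $x$ with $\delta(x)>0$ {\em exterior} if there is $(y_0,s_0)\in\Gamma$ with
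\[
|x-y_0|\le(1+\eta)\delta(x),\qquad s_0\le\eta\,\delta(x).
\]
At exterior points the noise will make $g$ decrease. At the other points the narrowing of the tube will do so.

\begin{Lemma}\label{hess}
If $q$ is large enough in terms of $n$, then $\lambda_{\min}(Q(x))\le-c$ at every exterior point $x$.
\end{Lemma}

\begin{proof}
Let $d=\delta(x)$. For $y\in B_{\eta d}(y_0)$ we have $\delta(y)\le2\eta d$, so
\[
k\le\big((1+2\eta)^2+4\lambda^2\eta^2\big)d^2\le1.05\,d^2.
\]
On $Z=\{y:|x-y|^2<\frac78k\}$ we have $d\le|x-y|+\delta(y)\le(\sqrt{7/8}+\lambda^{-1})\sqrt k$, so $k\ge\max\{1.1\,d^2,|x-y|^2\}$. Therefore
\[
\frac{\langle k^{-1}1_Z\rangle}{\langle k^{-1}\rangle}\le
\frac{1.1^{\,n-q-1}\int_{\R^n}\max\{1,|y|\}^{-2n}\rmd y}{1.05^{-q-1}\,|B_\eta(0)|}\le\frac17
\]
for a sufficiently large $q\ge5n$, which we now fix.

Let $\xi=\nabla_x\log k=2(x-y)/k$, with mean $\bar\xi=\langle\xi\rangle$ and covariance matrix $\Sigma$, and let $e=\langle k^{-1}\rangle$. Then
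\[
|\bar\xi|^2+\tr\Sigma=\langle|\xi|^2\rangle\ge4\cdot\tfrac78\cdot\tfrac67\,e=3e.
\]
From $(2q-n)\nabla g=q\bar\xi$ and $D_x\xi=2k^{-1}I-\xi\xi^\top$ we get
\[
\frac{2q-n}{q}\,D^2g=2eI-\bar\xi\bar\xi^\top-(q+1)\Sigma .
\]
Either $|\bar\xi|^2\ge5e/2$ or $\tr\Sigma\ge e/2$. As $q\ge5n$, in both cases $\bar\xi\bar\xi^\top+(q+1)\Sigma$ has an eigenvalue at least $5e/2$. The lemma follows because $e\ge cd^{-2}$ by \eqref{kk}.
\end{proof}

\begin{Lemma}\label{drift}
There are $C_1,c_1>0$ depending only on $n$ such that $\hat V\cdot\nabla g\le C_1L$ on $\{\delta>0\}\setminus\cE$, and $\hat V\cdot\nabla g\le C_1L-c_1\kappa$ at the points of this set which are not exterior.
\end{Lemma}

\begin{proof}
Let $x\notin\cE$ and $d=\delta(x)>0$. We add the identity $\int{\rm div}_y(k^{-q}\hat V(y))\,\rmd y=0$ to the formula for $\hat V(x)\cdot\nabla w(x)$. This gives
\begin{align}
(2q-n)\hat V\cdot\nabla g(x)&=\Big\langle\frac{2q}k\Big((x-y)\cdot(\hat V(x)-\hat V(y))+\lambda^2(\delta\,\hat V\cdot\nabla\delta)(y)\Big)-{\rm div}\,\hat V(y)\Big\rangle\nonumber\\
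&\le(2q+n)L+2q\lambda^2\big\langle k^{-1}(\delta\,\hat V\cdot\nabla\delta)(y)\big\rangle.\label{ibp}
\end{align}
Let $Y=\{\delta=\zeta\}$. For $y\in Y$ we have $\sqrt{2k}\ge|x-y|+\zeta(y)\ge\max\{\zeta(x),|x-y|\}$. As $d\le\zeta(x)$ and $x\notin\cE$, the contribution of $Y$ to the last average is at most
\[
L\langle k^{-1/2}1_Y\rangle\le CL\,d^{2q-n}\zeta(x)^{n-2q-1}\le CL\,\frac d{\zeta(x)^2}\le CL .
\]
Now let $y\notin Y$, and let $(y_0,s_0)\in\Gamma$ realize $\delta(y)$. This point is not in $\Gamma^0$, so \eqref{move} gives $\delta(\psi^ty)\le\rme^{Lt}|y-y_0|+s_0\rme^{-\kappa t}$ for small $t>0$. If $\delta$ is differentiable at $y$, it follows that
\begin{equation}\label{dd}
\hat V\cdot\nabla\delta(y)\le L\delta(y)-\kappa s_0 .
\end{equation}
Since $\lambda^2\delta(y)^2\le k$, this proves the first inequality.

Suppose that $x$ is not exterior. Let $y\in B_{\eta d/2}(x)$, and let $(y_0,s_0)$ be any point realizing $\delta(y)$. Then $|x-y_0|+s_0\le(1+\eta)d$, and therefore $s_0>\eta d$. If $(y_0,s_0)$ were in $\Gamma^0$, we would have $\eta d<s_0\le1$ and $\zeta(x)^2\le4d^2\le bd$, contrary to $x\notin\cE$. So \eqref{dd} holds with $s_0>\eta d$ almost everywhere on $B_{\eta d/2}(x)$. By \eqref{kk}, this ball has weight at least $c$ in the average, and $k^{-1}\delta(y)s_0\ge c$ on it. The second inequality now follows from \eqref{ibp}.
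\end{proof}

Choose $N=N(n)\ge n$ with $c\,\rme^{Nc}\ge2$, where $c$ is the constant of Lemma \ref{hess}. We set $M_0=(C_1+8)L$, fix $\kappa=2M_0/c_1$, and define on $\{\delta>0\}$
\begin{equation}\label{noise}
\hat A=(\hat a^{ij})=M_0\,\rho^2\exp(-NQ),\qquad\hat\cL=\hat a^{ij}\partial^2_{ij}+\hat V^i\partial_i .
\end{equation}

\begin{Proposition}\label{constr}
The matrix $\hat A$ is $C^\infty$ on $\{\delta>0\}$, and
\begin{equation}\label{bounds}
cL\delta^2I\le\hat A\le CL\delta^2I,\qquad|D\hat A|\le CL\delta,\qquad|D^2\hat A|\le CL.
\end{equation}
There is $\beta=\beta(n)\in(0,\frac12]$ such that
\begin{equation}\label{super}
\hat\cL\rho^s\le-4Ls\,\rho^s\qquad\text{on }\{\delta>0\}\setminus\cE,\quad0<s\le2\beta .
\end{equation}
\end{Proposition}

\begin{proof}
The bounds \eqref{bounds} follow from \eqref{reg}. We have $\hat a^{ij}\partial_{ij}^2g=M_0\sum_jt_j\rme^{-Nt_j}$, where the $t_j$ are the eigenvalues of $Q$. Each term of the sum is at most $1/N$, so the sum is at most $1$. At exterior points one term is at most $-2$, so the sum is at most $-1$. With Lemma \ref{drift}, we obtain $\hat\cL g\le-8L$ on $\{\delta>0\}\setminus\cE$. Finally, $\hat\cL\rho^s=s\rho^s(\hat\cL g+s\hat A\nabla g\cdot\nabla g)$ and $\hat A\nabla g\cdot\nabla g\le CL$.
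\end{proof}

We write $v=\rho^\beta$, and attach the subscript $\sigma$ to these objects when needed.

\subsection{Concentration of the stationary measures}\label{conc}
We treat the two parts of Theorem A together. Let $\mu_1,\dots,\mu_m$ be distinct ergodic measures of $\varphi^t$. By the ergodic theorem there are points $z_i\in\supp(\mu_i)$ such that the measures
\[
e_{i,T}(f)=\frac1T\int_0^Tf(\varphi^{-t}z_i)\,\rmd t
\]
converge to $\mu_i$ as $T\to\infty$. Let $e_{i,0}$ be the point mass at $z_i$, and let $e_{i,\infty}=\mu_i$. Then $T\mapsto e_{i,T}$ is continuous from $[0,\infty]$ to $M(\cU)$.

\smallskip
{\em Case {\rm a):} $\varphi^t$ is a flow.} Summing a locally finite family of bump functions with small coefficients, we obtain a function $h$, positive and $C^\infty$ on $\cU$, such that $h$ and $\hat V=hV$, extended by zero, belong to $C^1_b(\R^n)$. Let $S$ be a closed ball, and put
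\[
\cO=\R^n,\qquad\cL_\sigma=\hat\cL_\sigma,\qquad A_\sigma=h^{-1}\hat A_\sigma\ \text{ on }\cU.
\]

{\em Case {\rm b):} there is a $C^2$ function $U\ge0$ satisfying \eqref{lyap}.} Let $\hat V\in C_0^1(\R^n,\R^n)$ equal $V$ near $\cJ$. In the same way, choose a $C^\infty$ function $\chi:\cU\to(0,1]$ in $C_b^2(\cU)$ which equals $1$ near $\cJ$ and for which $\chi|D^2U|$ is bounded. Let $r$ be so small that the closed $r$-neighborhood of $\cJ$ lies in $\cU$, with $\chi=1$ and $\hat V=V$ on it. Put
\[
S=\R^n,\qquad h\equiv1,\qquad\cO=\cU,\qquad A_\sigma=\chi\hat A_\sigma,\qquad\cL_\sigma=\cL_{A_\sigma}.
\]
Here $\delta\le\zeta\le r$. Points with $\delta=r$ lie in $\cE$, and points with $\delta<r$ are within distance $r$ of $\cJ$.
\smallskip

In both cases $\cL_\sigma=\hat\cL_\sigma$ outside $\cE_\sigma$, and $h,\chi,\hat V,L$ do not depend on $r$, $S$ or the $\mu_i$. Moreover,
\begin{equation}\label{time}
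\psi^{-t}z_i=\varphi^{-\theta_i(t)}z_i,\qquad\theta_i(t)=\int_0^th(\psi^{-u}z_i)\,\rmd u.
\end{equation}
Since $h$ is bounded below on compact pieces of the orbit, $\theta_i(t)\to\infty$. As $z_i\in\supp(\mu_i)$ and $e_{i,T}\to\mu_i$, each $z_i$ lies in its own $\alpha$-limit set under $\psi^t$, as required above.

Let $\sigma\in(0,1]^m$, so that $\delta_\sigma$ is bounded away from $0$. In case a), $v_\sigma\to\infty$ at infinity and the sets $\cE_\sigma$ lie in a fixed ball. In case b), $\cL_\sigma U\le C+V\cdot\nabla U$. So Proposition \ref{stat} applies, with $v_\sigma$ or $U$ respectively, and $\cL_\sigma$ has a unique stationary measure $\hat\nu_\sigma\in M(\cO)$. By part c) of that proposition, these measures are tight as $\sigma$ ranges over a compact subset of $(0,1]^m$, and in case b) over all of $(0,1]^m$. By uniqueness they depend continuously on $\sigma$. Since $\cL_\sigma=h\cL_{A_\sigma}$ on $\cU$,
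\[
\nu_\sigma=\frac{h\,\hat\nu_\sigma}{\hat\nu_\sigma(h)}\in M(\cU)
\]
is a stationary measure of $\cL_{A_\sigma}$, and it too is continuous in $\sigma$.

Until the end of the next subsection we fix $r$, $S$, and a sequence $\sigma^l\in(0,1]^m$ such that
\begin{equation}\label{seq}
\sigma^l\to\sigma^\infty,\qquad J:=\{i:\sigma_i^\infty=0\}\ne\emptyset.
\end{equation}
The subscripts $\sigma^l,\sigma^\infty$ are shortened to $l,\infty$. Constants may now depend on all these data, but not on $l$. Let $K=\{\delta_\infty=0\}=\bigcup_{i\in J}K_i$. The coefficients of $\cL_l$ converge to those of $\cL_\infty$ locally uniformly on $\cO\setminus K$.

\begin{Lemma}\label{liou}
Let $\mathfrak m\ge0$ be a Radon measure on $\cO\setminus K$ with $\mathfrak m(v_\infty)<\infty$ and $\mathfrak m(\cL_\infty f)=0$ for all $f\in C_0^\infty(\cO\setminus K)$. In case {\rm b)}, assume this identity also for smooth $f$ which vanish near $K$ and are constant outside a compact subset of $\cU$. Then $\mathfrak m=0$.
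\end{Lemma}

\begin{proof}
We omit the subscript $\infty$. Since $\zeta$ is bounded away from $0$, there is $a>0$ such that $\{0<v\le2a\}$ is disjoint from $\cE$. Let $\phi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon<a$, put
\[
\Theta(t)=\int_0^t\big(\phi(u/a)-\phi(u/\epsilon)\big)\rmd u .
\]
We claim that $\mathfrak m(\cL\Theta(v))=0$. In case b) this is part of the hypothesis. In case a) we use the test function $\phi(|x|/R)\Theta(v)$ and let $R\to\infty$. Since $0\le\Theta(v)\le v$ and $\delta\le C(1+|x|)$, the bounds \eqref{reg} and \eqref{bounds} show that the terms involving derivatives of the cutoff are $O(v1_{\{|x|\ge R\}})$. The function $\cL\Theta(v)$ is bounded and vanishes outside $\{\epsilon\le v\le2a\}$, which has finite measure. The claim follows.

We have $\Theta'\ge0$, $\Theta''\le C\epsilon^{-1}1_{[\epsilon,2\epsilon]}$ and $\hat A\nabla v\cdot\nabla v\le Cv^2$. So the claim and \eqref{super} give
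\[
4L\beta\,\mathfrak m(v\Theta'(v))\le C\,\mathfrak m(v1_{\{v\le2\epsilon\}}),
\]
with $C$ independent of $\epsilon$. Letting $\epsilon\to0$, we find that $\mathfrak m$ vanishes on the open set $\{0<v<a\}$. Every component of $\cO\setminus K$ has a boundary point in $K$ and therefore meets this set. By Proposition \ref{stat} a), $\mathfrak m=0$.
\end{proof}

\begin{Lemma}\label{small}
$\hat\nu_l(v_l)/\hat\nu_l(h)\to0$ as $l\to\infty$.
\end{Lemma}

\begin{proof}
In case b) the measures $\hat\nu_l$ are tight, and by Lemma \ref{liou} each of their limit points is carried by $K$. The assertion follows because $v_l\le C\delta_l^\beta\le C$ and $\delta_l\to\delta_\infty$ locally uniformly.

In case a), let $D_0\subset\cU$ be a compact neighborhood of $\{z_1,\dots,z_m\}$. Let $\chi_0:\R^n\to[0,1]$ be smooth, equal to $0$ near the $z_i$ and to $1$ outside $D_0$. On $\supp\chi_0$ the functions $\zeta_l$ have a positive lower bound independent of $l$. Hence so do the $\delta_l$ on $\cE_l\cap\supp\chi_0$. For large $l$, these sets therefore lie in a fixed compact set $D_1\subset\R^n\setminus K$. Let $D=D_0\cup D_1$. From \eqref{reg}, \eqref{bounds} and \eqref{super} we obtain
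\[
\cL_l(\chi_0v_l)\le-4L\beta\,v_l+Cv_l1_D .
\]
By Proposition \ref{stat} c), the measures $\mathfrak m_l=\hat\nu_l/\hat\nu_l(D)$ satisfy
\begin{equation}\label{ml}
\mathfrak m_l(v_l)\le C\,\mathfrak m_l(v_l1_D)\le C.
\end{equation}
So they are locally bounded on $\R^n\setminus K$, and each vague limit point there satisfies the hypotheses of Lemma \ref{liou}. Thus the $\mathfrak m_l$-measure of any compact subset of $\R^n\setminus K$ tends to $0$. Since $\mathfrak m_l(D)=1$ and $\delta_l\to\delta_\infty$ uniformly on $D$, we get $\mathfrak m_l(v_l1_D)\to0$ and $\mathfrak m_l(D_0)\to1$. By \eqref{ml}, $\mathfrak m_l(v_l)\to0$, whereas $\liminf\mathfrak m_l(h)\ge\min_{D_0}h>0$.
\end{proof}

\subsection{Identification of the limits}
The set $K$ may carry many invariant measures other than the $\mu_i$. To exclude them, we show that the diffusion follows the backward orbit of one of the $z_i$ until it reaches $\cE_l$.

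Let $X_t$ be the diffusion generated by $\cL_l$, and let $\tau=\inf\{t\ge0:X_t\in\cE_l\}$. Let $\iota$ be the smallest index in $J$ which minimizes $|X_\tau-z_i|$ over $i\in J$.

\begin{Lemma}\label{shadow}
For all $x\in\cO$, we have $\Pb_x(\tau<\infty)=1$ and
\[
\Ex_x\min\{1,|x-\psi^{-\tau}z_\iota|\}\le Cv_l(x).
\]
\end{Lemma}

\begin{proof}
We omit the subscript $l$. Let $\Xi=\sup_{t\le\tau}\rme^{4Lt}\rho(X_t)$. By \eqref{super}, the process $(\rme^{4Lt}\rho(X_t))^{2\beta}$ stopped at $\tau$ is a non-negative supermartingale. Hence $\Pb_x(\Xi>a)\le(\rho(x)/a)^{2\beta}$ for all $a>0$, and so
\begin{equation}\label{Xi}
\Ex_x\Xi^\beta\le2v(x).
\end{equation}
As $\rho$ is bounded away from $0$, this also shows that $\tau$ is finite almost surely.

Up to time $\tau$, $X$ solves $\rmd X=\hat V\rmd t+(2\hat A)^{1/2}\rmd W$. For integers $j\ge0$, let $t_j=\min\{j,\tau\}$ and
\[
\Delta_j=\sup_{t_j\le t\le t_{j+1}}\Big|\int_{t_j}^t(2\hat A(X_u))^{1/2}\rmd W_u\Big|.
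\]
The quadratic variation of this integral is at most $C\rme^{-8Lj}\Xi^2$. The Burkholder-Davis-Gundy inequality and \eqref{Xi} give $\Ex_x\Delta_j^\beta\le C\rme^{-4L\beta j}v(x)$. By Gronwall's inequality, $|X_{t_{j+1}}-\psi^{t_{j+1}-t_j}X_{t_j}|\le\rme^L\Delta_j$. Applying $\psi^{-t_{j+1}}$ and summing over $j$, we obtain $|x-\psi^{-\tau}X_\tau|\le\sum_j\rme^{L(j+2)}\Delta_j$. As $\beta\le1$, it follows that
\begin{equation}\label{sh1}
\Ex_x|x-\psi^{-\tau}X_\tau|^\beta\le Cv(x).
\end{equation}

Since $X_\tau\in\cE$, we have $\rme^{L\tau}\zeta(X_\tau)\le C\rme^{L\tau}\rho(X_\tau)^{1/2}\le C\Xi^{1/2}$. Let $r_1\in(0,r]$ be a lower bound for all $\sigma_i^l$ with $i\notin J$. If $\zeta(X_\tau)<r_1$, then $|X_\tau-z_\iota|\le\zeta(X_\tau)$. If $\zeta(X_\tau)\ge r_1$, then $1\le r_1^{-1}\zeta(X_\tau)$. In either case,
\[
\min\{1,|\psi^{-\tau}X_\tau-\psi^{-\tau}z_\iota|\}\le\min\{1,r_1^{-1}\rme^{L\tau}\zeta(X_\tau)\}\le C\Xi^\beta,
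\]
where we used $2\beta\le1$. Together with \eqref{Xi} and \eqref{sh1}, this proves the lemma.
\end{proof}

\begin{Proposition}\label{hull}
Under \eqref{seq}, a subsequence of $\{\nu_l\}$ converges in $M(\cU)$ to a convex combination of the measures $\mu_i$, $i\in J$.
\end{Proposition}

\begin{proof}
Start $X$ with the law $\hat\nu_l$, so that it is stationary. On the event $\{\tau\ge t\}$, shifting the path by $t$ decreases $\tau$ by $t$ and does not change $\iota$. Hence
\[
\Pb(\tau\in Z+t,\ \iota=i)\le\Pb(\tau\in Z,\ \iota=i)
\]
for all $t>0$ and all Borel sets $Z\subset[0,\infty)$. So $T\mapsto\Pb(\tau\le T,\iota=i)$ is concave on $[0,\infty)$. In other words, the law of $\tau$ on $\{\iota=i\}$ consists of an atom at $0$ and a non-increasing density. It is thus a mixture of uniform laws on intervals $[0,T]$, $T\ge0$.

Let $\omega_l$ be the law of $\psi^{-\tau}z_\iota$. By \eqref{time}, $\int_0^T(fh)(\psi^{-t}z_i)\rmd t=\theta_i(T)\,e_{i,\theta_i(T)}(f)$. Therefore
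\[
\frac{h\,\omega_l}{\omega_l(h)}=\int e_{i,T}\,\rmd\pi_l(i,T)
\]
for a probability measure $\pi_l$ on the compact space $J\times[0,\infty]$. Along a subsequence $\pi_l\to\pi$, and the right side converges to $\nu=\int e_{i,T}\,\rmd\pi\in M(\cU)$. For a bounded Lipschitz function $f$ on $\R^n$, Lemmas \ref{shadow} and \ref{small} give
\[
|\hat\nu_l(fh)-\omega_l(fh)|\le C_f\,\hat\nu_l(v_l)=o(\hat\nu_l(h)).
\]
Using this also for $f=1$, we conclude that $\nu_l\to\nu$ in $M(\R^n)$, and hence in $M(\cU)$.

For $f\in C_0^\infty(\cU)$, stationarity and \eqref{bounds} give $|\nu_l(V\cdot\nabla f)|\le C_f\hat\nu_l(v_l)/\hat\nu_l(h)\to0$. By Proposition \ref{inv}, $\nu$ is invariant. (In case b), $\nu$ is carried by $\cJ$, and we apply that proposition to $\psi^t$.) Consequently
\[
\nu'=\nu-\sum_{i\in J}\pi(\{(i,\infty)\})\mu_i=\int_{\{T<\infty\}}e_{i,T}\,\rmd\pi
\]
is a finite invariant measure carried by the orbits of the $z_i$, $i\in J$. An orbit which is neither periodic nor an equilibrium is a disjoint union of infinitely many time translates of one segment, so it is $\nu'$-null. If $z_i$ is periodic or an equilibrium, then $\mu_i$ is the only invariant probability measure on its orbit. Hence $\nu'$ is also a non-negative combination of the $\mu_i$, $i\in J$.
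\end{proof}

\subsection{Adjusting the weights}
Theorem A will follow from the next result.

\begin{Theorem}\label{weights}
In either case, fix $r$ and $S$. If $\gamma_1,\dots,\gamma_m>0$ have sum $1$, then $\sum_i\gamma_i\mu_i$ lies in the closure of $\{\nu_\sigma:\sigma\in(0,1]^m\}$ in $M(\cU)$.
\end{Theorem}

\begin{proof}
Distinct ergodic measures are linearly independent, so there are $f_j\in C_b(\cU)$ with $\mu_j(f_j)=1$ and $\mu_i(f_j)=0$ for $i\ne j$. For $T>0$ and $u$ in the simplex $\{u\in[0,1]^m:\sum_iu_i=1\}$, put
\[
\sigma(T,u)=(\rme^{-Tu_1},\dots,\rme^{-Tu_m}),\qquad c_j(T,u)=\nu_{\sigma(T,u)}(f_j).
\]
Any sequence $\sigma(T_l,u^l)$ with $T_l\to\infty$ has a subsequence satisfying \eqref{seq}, and $j\notin J$ if $u^l_j=0$ for all $l$. By Proposition \ref{hull}, as $T\to\infty$ we therefore have $\sum_jc_j\to1$ uniformly on the simplex, and $c_j\to0$ uniformly on the face $u_j=0$.

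Consider the closed sets
\[
Z_j=\Big\{u:\ \frac{c_j(T,u)}{\gamma_j}=\max_i\frac{c_i(T,u)}{\gamma_i}\Big\}.
\]
For large $T$, the maximum is at least $\sum_ic_i>1/2$, while $c_j/\gamma_j<1/2$ when $u_j=0$. So every $u$ belongs to some $Z_j$ with $u_j>0$. By the Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point $u(T)$. There the vector $(c_j)$ is proportional to $(\gamma_j)$. By Proposition \ref{hull}, $\nu_{\sigma(T,u(T))}$ converges along some sequence $T\to\infty$ to a convex combination of the $\mu_i$. Its weights are proportional to the $\gamma_i$, hence equal to them.
\end{proof}

\begin{proof}[Proof of Theorem A]
The necessity in a) is \cite[Theorem A a)]{HJLY}. Let $\mu$ be invariant, and fix a metric on $M(\cU)$. By the ergodic decomposition, for each $l$ there is a finite convex combination of ergodic measures within $1/l$ of $\mu$. For large $l$, apply Theorem \ref{weights} to it with $r=1/l$, and in case a) with $S=\overline{B_l(0)}$. We obtain a smooth positive definite matrix $A_l$ with a stationary measure within $2/l$ of $\mu$.

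On $S$ we have $\delta\le1/l$, so \eqref{bounds} gives $|D^j\hat A|\le CL\,l^{\,j-2}$ for $j=0,1,2$. Now $A_l$ is obtained from $\hat A$ by multiplying with the fixed function $h^{-1}$ or $\chi$. This yields the asserted convergence and bounds, as well as the bound on $|A_l|/\lambda_{\min}(A_l)$. In case b), the invariance of the family and the uniqueness of the stationary measures follow from Proposition \ref{stat} b), as noted in Section \ref{conc}.
\end{proof}

\subsection{Optimality of the topology}

\begin{proof}[Proof of Theorem B]
After an affine change of coordinates, $x_0=0$ and $x\cdot V(x)\ge c|x|^2$ on a ball $B_{3r}(0)$ on which $A_l\to0$ in $C^2$. Let stationary measures $\mu_l$ converge to $\mu$, along a subsequence. Testing $\mu(V\cdot\nabla f)=0$ with radial non-increasing functions $f$, we get $\mu(B_{3r}(0)\setminus\{0\})=0$.

Let $a=\tr A_l$. A non-negative function $u\in C_0^2(\R^n)$ satisfies $|\nabla u|^2\le2u\sup|D^2u|$, by Taylor's formula. Applying this to a cutoff of $a$, we see that the Lipschitz constant of $\sqrt a$ on $B_{2r}(0)$ tends to $0$. Put $s=8a(0)/c>0$. For large $l$, we then have on that ball
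\[
a(x)\le\frac c4(s+|x|^2),\qquad2a(x)\ge\frac c8s-\frac c4|x|^2 .
\]
So $f_l=\log(s+|x|^2)$ satisfies
\[
(s+|x|^2)\cL_{A_l}f_l=2a+2x\cdot V-\frac{4A_lx\cdot x}{s+|x|^2}\ge2a+c|x|^2\ge\frac c8(s+|x|^2).
\]
Multiply $f_l$ by a cutoff supported in $B_{2r}(0)$ and equal to $1$ on $B_r(0)$, and use it as a test function. This gives $\mu_l(B_r(0))\le C\mu_l(\{r\le|x|\le2r\})$, with $C$ independent of $l$. The right side tends to $0$, so $\mu(B_r(0))=0$.
\end{proof}

\section{Concentration under normal null families}

In this section, $A_l\to0$ is a sequence in a normal null family, and $\mu_l$ are corresponding stationary measures. By \eqref{normal}, for each compact subset of $\cU$ there is $\Lambda\ge1$ such that
\begin{equation}\label{ell}
\Lambda^{-1}\epsilon_lI\le A_l\le\Lambda\epsilon_lI
\end{equation}
on it. We define a truncated rate function $\Phi:\cU\to[0,1]$ by
\[
\Phi(x)=\min\Big\{1,\ \lim_{r\to0}\liminf_{l\to\infty}\big(-\epsilon_l\log\mu_l(B_r(x))\big)\Big\}.
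\]
It vanishes on the support of every limit point of $\{\mu_l\}$.

\subsection{Estimates of the rate function}

\begin{Lemma}\label{action}
For each compact set $D\subset\cU$ there is $C$ such that every $C^1$ curve $\gamma:[0,T]\to D$ satisfies
\[
\Phi(\gamma(T))\le\Phi(\gamma(0))+CT\max_{[0,T]}|\dot\gamma-V(\gamma)|^2 .
\]
\end{Lemma}

\begin{proof}
Let \eqref{ell} hold on a neighborhood of $D$, and let $a>\max|\dot\gamma-V(\gamma)|$. Take $r$ so small that the balls $B_r(\gamma(t))$ lie in this neighborhood and $|V(x)-\dot\gamma(t)|\le a$ on them. Put $\xi=(x-\gamma(t))/r$, $\omega=\max\{1-|\xi|^2,0\}$ and $f(t,x)=\omega^3$. Then $f(t,\cdot)\in C_0^2(\cU)$ is an admissible test function, by approximation. Where $\omega>0$, let $u=|\xi|/(r\omega)$, so that $1/\omega\le1+ru$. For large $l$,
\begin{align*}
\frac{(\partial_t+\cL_{A_l})f}{f}&=\frac{24A_l\xi\cdot\xi}{r^2\omega^2}-\frac{6\,\xi\cdot(V-\dot\gamma)}{r\omega}-\frac{6\tr A_l}{r^2\omega}\\
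&\ge\frac{24\epsilon_l}\Lambda u^2-6\Big(a+\frac{n\Lambda\epsilon_l}r\Big)u-\frac{6n\Lambda\epsilon_l}{r^2}\ \ge\ -\frac{\Lambda a^2}{\epsilon_l}.
\end{align*}
By stationarity, $\frac{\rmd}{\rmd t}\mu_l(f(t,\cdot))\ge-\Lambda a^2\epsilon_l^{-1}\mu_l(f(t,\cdot))$. Hence
\[
\mu_l(B_r(\gamma(T)))\ge(3/4)^3\,\rme^{-\Lambda a^2T/\epsilon_l}\mu_l(B_{r/2}(\gamma(0))).
\]
We take logarithms, let $l\to\infty$ and then $r\to0$, and finally let $a$ decrease to $\max|\dot\gamma-V(\gamma)|$.
\end{proof}

Taking for $\gamma$ an orbit, we see that $\Phi$ is non-increasing along orbits. Taking a segment $[x,y]\subset D$, traversed in either direction with a constant speed slightly above $\max_{[x,y]}|V|$, we get
\begin{equation}\label{lip}
|\Phi(x)-\Phi(y)|\le C|x-y|\max_{[x,y]}|V| .
\end{equation}
In particular, $\Phi$ is continuous. The next lemma is a variant of \cite[Lemma 4.1]{HJLY}.

\begin{Lemma}\label{band}
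Let $U_0$ be as in Proposition \ref{wilson}. Then $\Phi(x)>0$ whenever $x\in\cW$ and $U_0(x)>0$.
\end{Lemma}

\begin{proof}
Let $H=\pm(U_0-U_0(x))$, with the sign for which $V\cdot\nabla H<0$ where $U_0>0$. Take $a>0$ with $3a<\min\{U_0(x),1-U_0(x)\}$. Then $\{|H|\le3a\}$ is compact, and $V\cdot\nabla H<0$ on it. Let $0\le\phi\in C_0^\infty(-3a,3a)$ equal $1$ on $[-2a,2a]$ and be non-increasing on $[0,\infty)$. Let $\Theta'(t)=\phi(t)\rme^{ct/\epsilon_l}$. With a suitable constant of integration, $\Theta(H)\in C_0^\infty(\cW)$. By \eqref{ell}, there are $c,c'>0$ such that, for large $l$,
\begin{align*}
\cL_{A_l}\Theta(H)&=\rme^{cH/\epsilon_l}\Big[\phi(H)\Big(\cL_{A_l}H+\frac c{\epsilon_l}A_l\nabla H\cdot\nabla H\Big)+\phi'(H)A_l\nabla H\cdot\nabla H\Big]\\
&\le-c'\phi(H)\rme^{cH/\epsilon_l}+C\rme^{-2ca/\epsilon_l}.
\end{align*}
Integration against $\mu_l$ gives $\mu_l(\{|H|<a\})\le C\rme^{-ca/\epsilon_l}$.
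\end{proof}

\subsection{Uniform de-stabilization of boundaries}
Part a) of Theorem C follows from the next result, on covering $D$ by finitely many small balls.

\begin{Theorem}\label{bdry}
The function $\Phi$ is positive on $\partial\cR_0$ for every local repeller $\cR_0$. It is positive on $(\overline\cB\cap\cU)\setminus\cJ_0$ for every local attractor $\cJ_0$ with basin $\cB$.
\end{Theorem}

\begin{proof}
Let $U_0$ be given by Proposition \ref{wilson}. By Lemma \ref{band}, the minimum $c_0$ of $\Phi$ on the compact set $\{U_0=1/2\}$ is positive. Since $\Phi$ is non-increasing along orbits, $\Phi\ge c_0$ at each point whose forward orbit meets this set, and by continuity on the closure of the set of such points.

For a repeller, these points include all of $\{0<U_0\le1/2\}$, whose closure contains $\partial\cR_0$. For an attractor, they include all of $\cB\setminus\{U_0\le1/2\}$. The remaining points of $(\overline\cB\cap\cU)\setminus\cJ_0$ lie in $\{0<U_0\le1/2\}$ and are covered by Lemma \ref{band}.
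\end{proof}

\subsection{Repellers in low dimensions}
Part b) of Theorem C is a consequence of the following result.

\begin{Theorem}\label{low}
Let $n\le2$, or let $n=3$ and $V\in C^2$. If $\Phi$ vanishes at a point of a local repeller $\cR_0$, then the interior of $\cR_0$ contains a local attractor.
\end{Theorem}

\begin{proof}
Let $\cN$ be the set of points of $\cR_0$ along whose entire orbit $\Phi$ is constant. For $x\in\cN$ and $y$ close to $x$, apply Lemma \ref{action} to the curves
\[
\varphi^{t-1}(x)+t(y-x)\qquad\text{and}\qquad\varphi^t(x)+(1-t)(y-x),\qquad0\le t\le1.
\]
Both satisfy $|\dot\gamma-V(\gamma)|\le C|x-y|$. So there are $C,r_0>0$ such that
\begin{equation}\label{quad}
|\Phi(x)-\Phi(y)|\le C|x-y|^2,\qquad x\in\cN,\ |x-y|\le r_0 .
\end{equation}

We claim that $\Phi(\cN)$ has measure zero. For $n\le2$ this follows from \eqref{quad} and Proposition \ref{ferry}. For $n=3$, the same argument shows that $\Phi(\cN\cap\Sigma)$ is null for every $C^1$ surface $\Sigma$. Near a point where $V\ne0$, each value of $\Phi$ on $\cN$ is attained on the intersection of $\cN$ with a transversal disc. Near a point where $V=0$ and $DV\ne0$, the zeros of $V$ lie on a $C^1$ surface. Countably many surfaces thus account for these two kinds of points. If $V(x)=0$ and $DV(x)=0$, then $|V(y)|\le C|x-y|^2$ near $x$, and \eqref{lip} gives $|\Phi(x)-\Phi(y)|\le C|x-y|^3$. So Proposition \ref{ferry}, with $d=s=3$, applies to the remaining points. This proves the claim.

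By Theorem \ref{bdry}, we can choose $a\notin\Phi(\cN)$ with $0<a<\min_{\partial\cR_0}\Phi$. Let
\[
D=\{x\in\cR_0:\Phi(x)\le a\},\qquad O=\{x\in\cR_0:\Phi(x)<a\}.
\]
Both sets are non-empty, positively invariant, and contained in the interior of $\cR_0$. The first is compact and the second is open. The compact invariant set $\cJ_1=\bigcap_{t\ge0}\varphi^t(D)$ is non-empty and attracts $D$. If $\Phi(x)=a$ at some $x\in\cJ_1$, then $\Phi=a$ along the backward orbit of $x$, and hence on its $\alpha$-limit set. That set would lie in $\cN$, contrary to the choice of $a$. Therefore $\cJ_1\subset O$. A component $\Omega$ of $O$ which meets $\cJ_1$ is positively invariant, and $\cJ_1\cap\Omega=\cJ_1\cap\overline\Omega$ is a compact invariant set attracting $\Omega$. It is the required local attractor.
\end{proof}

\section{An example of a stochastically stable repeller}

In this section we prove Theorem C c). Let $n\ge3$ and $Q=[0,1]^n$. Write $x=(x_1,x')$, and let $p_0,p_1$ be the centers of the faces $x_1=0$, $x_1=1$. Fix a smooth non-decreasing function $\phi$ on $\R$ with $\phi=0$ on $(-\infty,\frac14]$ and $\phi=1$ on $[\frac34,\infty)$. Let $F_0(x)=\phi(x_1)$. Let $\mathcal X$ be the set of functions in $C^{n-1}(Q,[0,1])$ which agree with $F_0$ up to order $n-1$ along $\partial Q$.

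\begin{Lemma}\label{whit}
There is $F\in\mathcal X$ such that $\{F\le t\}$ is connected for every $t\ge0$, and $\nabla F=0$ on a compact connected set $Z\subset Q$ containing $p_0$ and $p_1$.
\end{Lemma}

\begin{proof}
Let $N=2^{n^2}$ and $\lambda=2^{-n-1}$, so that $N\lambda^{n-1}=2$. Divide $Q$ into $N$ equal cubes, and shrink each by half about its center. We get disjoint cubes $S_j(Q)$, $1\le j\le N$, in the interior of $Q$, where the $S_j$ are homotheties of ratio $\lambda$. We also line up $N$ disjoint boxes $T_j(Q)$ along the segment $[p_0,p_1]$, by setting
\[
T_j(x)=\Big(\frac{2j-1+x_1}{2N+1},\frac{1+x_2}3,\dots,\frac{1+x_n}3\Big).
\]
In a connected manifold of dimension at least two, any two families of $N$ disjoint, positively oriented embedded discs differ by a compactly supported diffeomorphism (the disc theorem, see \cite[Chapter 8]{Hi}). So there is a diffeomorphism $H$ of $Q$, equal to the identity near $\partial Q$, with $H\circ T_j=S_j$ on $Q$ for all $j$.

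Let $\chi\in C_0^\infty((0,1)^{n-1})$ take values in $[0,1]$ and equal $1$ near $[\frac13,\frac23]^{n-1}$. Put
\[
\tilde F(x)=(1-\chi(x'))\phi(x_1)+\frac{\chi(x')}N\sum_{j=1}^N\phi\big((2N+1)x_1-2j+1\big).
\]
This function is non-decreasing in $x_1$, equals $F_0$ near $\partial Q$, and satisfies $\tilde F\circ T_j=(j-1+F_0)/N$. Define $\mathcal T:\mathcal X\to\mathcal X$ by
\[
\mathcal Tf=\frac{j-1+f\circ S_j^{-1}}N\ \text{ on }S_j(Q),\qquad\mathcal Tf=\tilde F\circ H^{-1}\ \text{ elsewhere}.
\]
It contracts $C^{n-1}$ distances by the factor $(N\lambda^{n-1})^{-1}=1/2$ and uniform distances by the factor $1/N$. Let $F$ be its fixed point, and let $F_k=\mathcal T^kF_0$.

By induction, there are homeomorphisms $H_k$ of $Q$, fixing $\partial Q$ pointwise, such that $F_k\circ H_k$ is non-decreasing in $x_1$. Indeed, let $H_0$ be the identity and $H_{k+1}=H\circ H'$, where $H'=T_jH_kT_j^{-1}$ on $T_j(Q)$ and $H'$ is the identity elsewhere. The continuous function $F_{k+1}\circ H_{k+1}$ equals $(j-1+F_k\circ H_k\circ T_j^{-1})/N$ on $T_j(Q)$ and $\tilde F$ elsewhere, so it is non-decreasing in $x_1$. As $F_k=0$ on the face $x_1=0$, all sublevel sets of $F_k$ are connected. Since $|F_{k+1}-F_k|\le N^{-k}$ and $|F-F_k|\le N^{-k}$, the compact connected sets $\{F_k\le t+2N^{-k}\}$ decrease to $\{F\le t\}$. The latter set is therefore connected.

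Let $Z'$ be the image under $H$ of the part of $[p_0,p_1]$ outside the interiors of the boxes. It consists of arcs joining $p_0$ to $S_1p_0$, $S_jp_1$ to $S_{j+1}p_0$ for $j<N$, and $S_Np_1$ to $p_1$. We have $\nabla F=0$ on $Z'$. Put $Z_0=Q$ and $Z_{k+1}=Z'\cup\bigcup_jS_j(Z_k)$. These are decreasing compact connected sets containing $p_0$ and $p_1$. Their intersection $Z$ is compact and connected, and $Z=Z'\cup\bigcup_jS_j(Z)$. From $F=\mathcal TF$ we get $\max_Z|\nabla F|\le(N\lambda)^{-1}\max_Z|\nabla F|$, so $\nabla F=0$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem C c)]
Let $e_1=(1,0,\dots,0)$ and $Q'=Q+e_1$. Let $P$ be positively homogeneous of degree one on $\R^n$, smooth and positive away from $0$, and equal to $x_1$ near $Q'$. Choose a smooth function $\Psi$ on $[0,\infty)$ such that
\[
\Psi(t)=\phi(t-1)\ \text{ on }[0,2],\qquad\Psi'<0\ \text{ on }(2,3],\qquad\Psi\ge\tfrac12\ \text{ on }[2,\infty),
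\]
and $\Psi(t)=t^2$ for large $t$. Define $U(x)=F(x-e_1)$ on $Q'$ and $U=\Psi\circ P$ elsewhere. Then $U\in C^{n-1}(\R^n)$ has bounded second derivatives, and it is a Lyapunov function for $V=-\nabla U$.

Let $\cR_0=\{P\le2\}$. Its boundary consists of equilibria, so it is invariant. Since $V\cdot\nabla P>0$ on $\{2<P\le3\}$, it is a strong local repeller. The unique stationary measure of $\cL_{\epsilon I}$ has a density proportional to $\rme^{-U/\epsilon}$. We have $U=0$ on $\{P\le1\}$ and $U\ge1/2$ outside $\cR_0$, with quadratic growth. So the stationary mass of $\cR_0$ tends to $1$, and $\cR_0$ is $\{\epsilon I\}$-stable.

The sets $Y_t=\{x\in\cR_0:U(x)\le t\}$, $t\ge0$, are connected. Indeed, $Y_t\cap Q'$ is connected by Lemma \ref{whit}, and it meets the star-shaped set $\{P\le1\}\subset Y_t$. From any other point of $Y_t$ we can move radially inward, without increasing $U$, until we reach $Q'$ or $\{P\le1\}$.

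Suppose that $\cJ_0\subset\cR_0$ is a local attractor, with basin $\cB$, and let $t=\min_{\cJ_0}U$. Every equilibrium in $\cB$ belongs to $\cJ_0$. Since $U$ decreases strictly along non-constant orbits, every point of $\cB$ with $U\le t$ is an equilibrium. Thus $Y_t\cap\cJ_0=Y_t\cap\cB$ is non-empty, closed and open in $Y_t$. It follows that $Y_t\subset\cJ_0$, and in particular $p_0+e_1\in\cJ_0$. In the same way, the connected set of equilibria $Z+e_1$ lies in $\cJ_0$. Hence $\cJ_0$ contains the point $p_1+e_1\in\partial\cR_0$, and $\cB$ contains points with $2<P<3$. The forward orbits of such points stay at a positive distance from $\cR_0$, which is a contradiction.
\end{proof}

\end{document}
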